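\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\oT}{\overline{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Sharp gradient regularity for fully nonlinear parabolic transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We study fully nonlinear parabolic equations that change across a moving interface, on which the jump of the normal derivative is prescribed. The gradient is shown to be continuous up to the interface if the flatness modulus of the interface satisfies $\int_0^1\omega(r)\log(1/r)\,dr/r<\infty$, and this condition is shown to be necessary. Unlike in the linear theory, a $C^{1,\mathrm{Dini}}$ interface can produce an unbounded gradient. For $C^{1,\alpha}$ interfaces we characterize the threshold exponent for piecewise $C^{1,\alpha}$ estimates. Every $\alpha\in(0,1)$ is admissible for an ordered pair of a convex and a concave operator, and for arbitrary operators in the plane.

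\section{Introduction}

The subject of this paper is the gradient regularity of viscosity solutions to
\begin{equation}\label{eq:main}
\begin{cases}
\p_t u-F^\pm(D^2u)=f^\pm & \text{in }\Omega^\pm,\\
u_\nu^+-u_\nu^-=g & \text{on }\Gamma.
\end{cases}
\end{equation}
The graph of a function $\psi:\R^{n-1}\times\R\to\R$ splits $\C_1=B_1\times(-1,0]$ into
\[
\Omega^\pm=\C_1\cap\{\pm(x_n-\psi(x',t))>0\},\qquad \Gamma=\C_1\cap\{x_n=\psi(x',t)\},
\]
and $\nu$ is the upward spatial unit normal. All operators satisfy $F(0)=0$ and
\[
\Mm(N)\le F(M+N)-F(M)\le\Mp(N)\quad\text{for all symmetric matrices }M,N,
\]
where $\mathcal M^\pm$ are the Pucci operators with fixed constants $0<\lambda\le\Lambda$.

Such problems appear when a two-phase free boundary problem is linearized. With this motivation, De Silva, Ferrari and Salsa \cite{DFS} proved piecewise $C^{1,\alpha}$ estimates for elliptic equations and flat interfaces. Soria-Carro and Stinga \cite{SS} treated $C^{1,\alpha}$ interfaces when $F^+$ is close to $F^-$, and obtained second order estimates when $F^+=F^-$ is concave. Our starting point is the work of Jesus and Soria-Carro \cite{JS}, who passed to parabolic equations and removed the closeness assumption. Their main theorem gives piecewise $C^{1,\alpha}$ regularity for $C^{1,\alpha}$ interfaces and data, provided $\alpha$ is below a non-explicit Krylov--Safonov exponent $\bar\alpha(n,\lambda,\Lambda)$. Erneta \cite{E} has since reached the same kind of estimate for nonlinear oblique conditions on flat interfaces in the elliptic case. He points out that the optimal exponent is unknown, and that piecewise $C^{1,1}$ regularity is open even for convex problems; see also \cite{DS}.

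The linear theory in divergence form is far more complete. It allows every $\alpha\in(0,1)$ \cite{CSS}, and a $C^{1,\mathrm{Dini}}$ interface suffices for a piecewise continuous gradient \cite{Dong,DX}. We ask what survives of these two facts for \eqref{eq:main}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\hat\omega(r):=\int_0^r\omega(s)\,ds/s$ is finite. It is \emph{log-Dini} if $\hat\omega$ is Dini, that is, if $\int_0^1\omega(s)\log(1/s)\,ds/s<\infty$.

\begin{Definition}
We call $\psi$ \emph{$\omega$-flat} if for all $(x_0',t_0)$ and $r>0$ there is an affine function $\ell(x')$ with $|\psi(x',t)-\ell(x')|\le r\omega(r)$ for $|x'-x_0'|\le r$ and $|t-t_0|\le r^2$.
\end{Definition}

If $\nabla'\psi$ has modulus $\omega$ in $x'$, and $|\psi(x',t+r^2)-\psi(x',t)|\le r\omega(r)$, then $\psi$ is $2\omega$-flat. Thus parabolic $C^{1,\alpha}$ interfaces correspond to $\omega(r)=Cr^\alpha$.

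\begin{Definition}
A \emph{class} $\F$ is a set of pairs $(F^+,F^-)$ that is closed under locally uniform limits and under the rescalings $F^\pm\mapsto\mu^{-1}F^\pm(\mu\,\cdot)$, $\mu>0$. An \emph{entire flat solution} is a function $v\in C^1(\R^n)$ such that, for some pair in $\F$,
\[
F^+(D^2v)=0\ \text{ in }H,\qquad F^-(D^2v)=0\ \text{ in }\R^n\setminus\overline H,
\]
where $H$ is an open half-space, $\emptyset$, or $\R^n$. We let $\alpha_*(\F)$ be the supremum of those $\gamma\in(0,1)$ for which every entire flat solution with $|v|\le C(1+|x|)^{1+\gamma}$ is affine.
\end{Definition}

One always has $\alpha_*\ge\bar\alpha$, by Proposition~\ref{prop:JS} below. Our main results follow; the remaining notation is in Sections~\ref{sec:not}--\ref{sec:visc}.

\begin{Theorem}[Gradient continuity]\label{thm:main}
Let $(F^+,F^-)\in\F$ and $0<\gamma<\alpha_*(\F)$. Let $\psi$ be $\omega$-flat with $|\nabla'\psi|\le L$, where $\omega$ is log-Dini, and let $\sigma$ be a Dini modulus. Suppose that $u$ is a viscosity solution to \eqref{eq:main} and that
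\begin{equation}\label{eq:data}
\begin{gathered}
\|u\|_{L^\infty(\C_1)}+\|g\|_{L^\infty(\Gamma)}\le K,\qquad |g(X)-g(Y)|\le K\sigma(d_p(X,Y)),\\
N_f(X,r):=r\Big(\fint_{\C_r(X)}|f|^{n+1}\Big)^{\frac1{n+1}}\le K\sigma(r)\quad\text{whenever }\C_r(X)\subset\C_1.
\end{gathered}
\end{equation}
For $0<r\le1$ put
\begin{equation}\label{eq:theta}
\theta(r)=r^\gamma+\sup_{r\le s\le1}(r/s)^\gamma\big(\sigma(s)+\hat\omega(s)\big),\qquad\Theta(r)=\int_0^r\frac{\theta(s)}s\,ds.
\end{equation}
Then $\Theta$ is finite, $\nabla u^\pm$ is continuous up to $\Gamma$, and the transmission condition holds pointwise. If $X=(x,t)$ and $Y=(y,s)$ lie in $\overline{\Omega^\pm}\cap\C_{1/2}$ and $r=d_p(X,Y)\le1$, then $|\nabla u^\pm(X)|\le CK$ and
\[
|\nabla u^\pm(X)-\nabla u^\pm(Y)|+r^{-1}|u(X)-u(Y)-\nabla u^\pm(Y)\cdot(x-y)|\le CK\,\Theta(r).
\]
The constant $C$ depends only on $n,\lambda,\Lambda,\F,\gamma,L,\omega$ and $\sigma$.
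\end{Theorem}

\begin{Theorem}[The whole range of exponents]\label{thm:range}
We have $\alpha_*=1$ for each of the following classes.
\begin{enumerate}
\item[$(i)$] The pairs consisting of a convex operator $F_\cup$ and a concave operator $F_\cap$, in either order, with $F_\cup\ge cF_\cap$ for some $c>0$.
\item[$(ii)$] All pairs, when $n\le2$.
\end{enumerate}
\end{Theorem}

The ordering in $(i)$ is automatic for rotation invariant operators. Indeed, averaging over rotations gives $F_\cup\ge a\tr$ and $F_\cap\le b\tr$ with $a,b>0$. In particular, $(i)$ covers the two Pucci operators, the pair that governs the segregation models of \cite{CPQT,CMST}. Taking $\omega$ and $\sigma$ to be multiples of $r^\alpha$, and $\alpha<\gamma<\alpha_*$, we obtain the following extension of \cite[Theorem~1.2]{JS}.

\begin{Corollary}[$C^{1,\alpha}$ regularity]\label{cor:holder}
Let $0<\alpha<\alpha_*(\F)$, $\psi\in C^{1,\alpha}$, $g\in C^{0,\alpha}(\Gamma)$, and $N_f(X,r)\le C_fr^\alpha$. Then bounded viscosity solutions to \eqref{eq:main} satisfy
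\[
\|u^\pm\|_{C^{1,\alpha}(\overline{\Omega^\pm}\cap\C_{1/2})}\le C\big(\|u\|_{L^\infty(\C_1)}+\|g\|_{C^{0,\alpha}(\Gamma)}+C_f\big),
\]
with $C$ depending only on $n,\lambda,\Lambda,\F,\alpha$ and $\|\psi\|_{C^{1,\alpha}}$. For the classes in Theorem~\ref{thm:range}, this holds for every $\alpha\in(0,1)$.
\end{Corollary}

The threshold $\alpha_*$ cannot be raised. If the estimate holds with exponent $\alpha$ for all pairs in $\F$ and all orientations of a flat interface, then applying it on large balls gives $\alpha\le\alpha_*$. Moreover, for $n\ge5$ some structure is needed to have $\alpha_*=1$, by the singular solutions of \cite{NV}.

Part $(i)$ of Theorem~\ref{thm:range} comes from a second order estimate, which needs no ordering. It says that, up to a bounded error, the convex equation has a sign on the concave side, and vice versa.

\begin{Theorem}[Convex--concave pairs]\label{thm:cc}
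Let $F^+$ be convex and $F^-$ concave. Let $v\in C^1(B_1)$ be bounded, with $F^\pm(D^2v)=0$ in $B_1\cap\{\pm x_n>0\}$. Then, in the viscosity sense,
\[
F^+(D^2v)\le C\|v\|_{L^\infty(B_1)}\quad\text{and}\quad F^-(D^2v)\ge-C\|v\|_{L^\infty(B_1)}\quad\text{in all of }B_{1/2},
\]
where $C=C(n,\lambda,\Lambda)$. If $F^+\ge cF^-$ for some $c>0$, then $v\in W^{2,p}_{\rm loc}(B_1)$ for all $p<\infty$. If $F^\pm=\mathcal M^\pm$, then $\|v\|_{C^{1,1}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$.
\end{Theorem}

The solution $x_1^2-(\Lambda/\lambda)^{\pm1}x_n^2$ shows that $C^{1,1}$ is the best regularity across the interface. Our last result shows that the logarithm in Theorem~\ref{thm:main} is necessary, even for a single convex operator arbitrarily close to the Laplacian.

\begin{Theorem}[Necessity of the log-Dini condition]\label{thm:counter}
Let $n\ge2$, let $\kappa>0$ be small, and take $F^+=F^-=\Mp_{1-\kappa,1+\kappa}$, $f=0$ and $g=1$. In each of the following cases there are a time-independent $\psi\in C^1$ with $\psi(0)=0$ and a bounded time-independent viscosity solution to \eqref{eq:main} such that $r^{-1}\osc_{B_r}u\to\infty$ as $r\to0$.
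\begin{enumerate}
\item[$(a)$] $\psi$ is $\omega$-flat, where $\omega$ is any prescribed modulus that is not log-Dini.
\item[$(b)$] $\psi\in C^{1,\mathrm{Dini}}$; more precisely, $\nabla'\psi$ has modulus $(\log(1/r))^{-3/2}$ for small $r$.
\end{enumerate}
\end{Theorem}

The mechanism is as follows. An oscillation of $\Gamma$ with slope $a$, whatever its wavelength, creates a layer in which $|D^2u|$ has mass of order $a$ per unit area. A nonlinear operator turns this mass into a change of the effective jump. The changes from all wavelengths below $r$ add up to $\hat\omega(r)$, and it is this quantity that has to be Dini.

Some questions remain open. We do not know whether $\alpha_*=1$ for two different convex operators, or for a convex--concave pair without ordering. Also, if one prescribes the modulus $(\log(1/r))^{-p}$ of $\nabla'\psi$ instead of the flatness, our results leave the range $3/2<p\le2$ undecided.

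Section~\ref{sec:holder} contains an explicit barrier that removes the interface, and the resulting H\"older estimate. Section~\ref{sec:flat} treats flat interfaces and proves Theorems~\ref{thm:cc} and~\ref{thm:range}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} by a blow-up argument in the style of \cite{Simon}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\subsection{Notation}\label{sec:not}
Points are $X=(x,t)$ with $x=(x',x_n)$, and $\nabla$, $D^2$ act on $x$ only. We write $\C_r(X)=B_r(x)\times(t-r^2,t]$ and $d_p((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$. H\"older norms are the parabolic ones, as in \cite[Section~1.2]{JS}. We set $u^\pm=u|_{\overline{\Omega^\pm}}$ and $f=f^\pm$ in $\Omega^\pm$. The letter $\ell$ always denotes an affine function of the space variables. For a modulus, $\omega(r)/r$ is nonincreasing, $\omega\le\hat\omega$, and $\hat\omega$ is again a modulus when it is finite.

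\subsection{Viscosity solutions and the Pucci class}\label{sec:visc}
We use the notion of solution of \cite{JS}, in which test functions touch in backward cylinders. For continuous $w$, the inequality $[w_\nu]\ge m$ means that $\varphi^+_\nu-\varphi^-_\nu\ge m$ wherever $\varphi$ touches $w$ from above on $\Gamma$. Here $\varphi$ is continuous and $\nabla\varphi$ is continuous up to $\Gamma$ from each side. The reverse inequality is tested from below. A viscosity solution to \eqref{eq:main} is a continuous function that solves the two equations in $\Omega^\pm$ and satisfies $[u_\nu]=g$ in this sense. We take $f$ bounded and continuous off $\Gamma$, as in \cite[Theorems~1.1 and~2.1]{JS}, on which the gradient estimate of that paper rests. The size of $\|f\|_{L^\infty}$ enters none of our estimates.

We write $w\in\underline S(h)$ if $\p_tw-\Mp(D^2w)\le h$, and $w\in\overline S(h)$ if $\p_tw-\Mm(D^2w)\ge h$. Further, $S^*(h)=\underline S(h)\cap\overline S(-h)$ and $S(0)=S^*(0)$. The standard theory for a single equation is used freely \cite{CC,CKS,IS,Wang}. This includes comparison, the weak Harnack inequality, the Evans--Krylov theorem, and stability when the right-hand sides tend to zero in $L^{n+1}$.

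\section{Barriers and H\"older regularity}\label{sec:holder}

In this section $\psi$ is $\omega$-flat, $\omega$ is Dini, $|\nabla'\psi|\le L$, and constants depend only on $n,\lambda,\Lambda,L$. Let $d=|x_n-\psi(x',t)|$. Fix $r_1\le2$ with $\hat\omega(r_1)\le\delta_0$, where $\delta_0$ is a small constant, and let $\mathcal N=\{d<r_1\}$. With $C_0=2(L+3)$,
\begin{equation}\label{eq:d}
|d(X)-d(X_0)|\le C_0r/2\quad\text{for }X\in\C_r(X_0),\ r\le r_1.
\end{equation}
We begin with a version of Lieberman's regularized distance \cite{L}.

\begin{Lemma}\label{lem:rho}
The gradient $\nabla'\psi$ has modulus $C\hat\omega$ with respect to $d_p$. There is a function $\rho$ on $\mathcal N$, smooth off $\Gamma$, with $\rho$ and $\nabla\rho$ continuous, such that:
\begin{enumerate}
\item[$(a)$] $|\rho-(x_n-\psi)|\le Cd\,\omega(d)\le d/2$ and $|\nabla\rho-(-\nabla'\psi,1)|\le C\hat\omega(d)\le1/2$;
\item[$(b)$] $|\p_t\rho|+|D^2\rho|\le C\omega(d)/d$ off $\Gamma$;
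\item[$(c)$] $|\rho(X)-\rho(X_0)-\nabla\rho(X_0)\cdot(x-x_0)|\le Cr\hat\omega(r)$ for $X\in\C_r(X_0)\subset\mathcal N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\phi(y',\tau)$ be a mollifier supported in $\{|y'|<1,\,|\tau|<1\}$ and even in $y'$. Set
\[
\Psi(x',t,s)=\int\psi(x'-sy',t-s^2\tau)\,\phi(y',\tau)\,dy'd\tau.
\]
This averaging fixes affine functions of $x'$. Subtract the one given by flatness at scale $|s|$ and differentiate the kernel. For $s\ne0$ this gives
\[
\frac{|\Psi-\psi|}{|s|}+|\Psi_s|+|s|\big(|\Psi_t|+|D^2_{(x',s)}\Psi|\big)+s^2|\nabla'\Psi_t|\le C\omega(|s|).
\]
Integrating $\nabla'\Psi_s$ in $s$, we find $|\nabla'\Psi-\nabla'\psi|\le C\hat\omega(|s|)$. Taking $s$ equal to the distance between two points then gives the modulus of $\nabla'\psi$. In particular, $\Psi$ is $C^1$ in $(x',s)$, also at $s=0$.

For small $\delta_0$, the equation $x_n=\rho+\Psi(x',t,\rho)$ defines $\rho$ in $\mathcal N$, with $\nabla\rho=(-\nabla'\Psi,1)/(1+\Psi_s)$ and $\p_t\rho=-\Psi_t/(1+\Psi_s)$. This yields $(a)$ and $(b)$. If $d(X_0)\le C_0r$, then $(c)$ follows from $(a)$, flatness, and the modulus of $\nabla'\psi$. Otherwise $d\ge r$ in $\C_r(X_0)$ by \eqref{eq:d}, and $(c)$ follows from $(b)$.
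\end{proof}

The idea of adding a function with a corner, so that no test function can touch on $\Gamma$, is taken from \cite{SS,JS}. There the corner comes from a Dirichlet problem and the Hopf lemma. Here it is explicit.

\begin{Lemma}[Barrier]\label{lem:barrier}
Given $k,m>0$, there is $B\in C(\mathcal N)$ with $0\le B\le Cd\,(m+k\hat\omega(d))$ and the following property. Suppose that $w$ is continuous in a cylinder $\mathcal P\subset\mathcal N$, and
\begin{equation}\label{eq:class}
w\in S^*\big(|f|+k\omega(d)/d\big)\ \text{ in }\mathcal P\setminus\Gamma,\qquad -m\le[w_\nu]\le m\ \text{ on }\mathcal P\cap\Gamma.
\end{equation}
Then $w+B\in\underline S(h)$ and $w-B\in\overline S(-h)$ in all of $\mathcal P$, for every continuous $h\ge|f|$.
\end{Lemma}

\begin{proof}
Let $B=b(|\rho|)$, where $b(0)=0$ and $b'(s)=m+A(k+m)\hat\omega(s)$. Off $\Gamma$, Lemma~\ref{lem:rho} gives
\[
\Mm(D^2B)-\p_tB\ge\lambda b''|\nabla\rho|^2-Cb'\frac{\omega(d)}d\ge\big(cA-C-CA\delta_0\big)(k+m)\frac{\omega(d)}d\ge k\frac{\omega(d)}d,
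\]
if we choose first $A$ large and then $\delta_0$ small. Hence $w+B\in\underline S(|f|)$ off $\Gamma$. On $\Gamma$ we have $B^+_\nu-B^-_\nu=2m|\nabla\rho|\ge2m$. If a smooth $\varphi$ touched $w+B$ from above on $\Gamma$, then $\varphi-B$ would violate $[w_\nu]\ge-m$. So there is nothing to check on $\Gamma$. The same argument applies to $-w$.
\end{proof}

Since $f$ is bounded and continuous off a closed null set, $\|h\|_{L^{n+1}}$ can be taken arbitrarily close to $\|f\|_{L^{n+1}}$.

\begin{Lemma}[Oscillation decay]\label{lem:osc}
There are $\mu_0,\beta\in(0,1)$ such that, if \eqref{eq:class} holds in $\C_r(X_0)\subset\mathcal N$, then
\[
\osc_{\C_{\mu_0r}(X_0)}w\le\beta\osc_{\C_r(X_0)}w+Cr\big(m+k\hat\omega(r)+N_f(X_0,r)\big).
\]
\end{Lemma}

\begin{proof}
If $d(X_0)>C_0r$, the cylinder misses $\Gamma$ and $\omega(d)/d\le\omega(r)/r$ in it, so the estimate is classical. Otherwise $\bar B:=\sup_{\C_r(X_0)}B\le Cr(m+k\hat\omega(r))$. The functions
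\[
w-\inf w+\bar B-B\qquad\text{and}\qquad\sup w-w+\bar B-B
\]
are nonnegative, belong to $\overline S(-h)$, and have sum at least $\osc w$. On any given subcylinder, one of them is therefore at least $\frac12\osc w$ on half of the measure. Apply the weak Harnack inequality to that function.
\end{proof}

\section{The flat interface problem}\label{sec:flat}

We now consider
\begin{equation}\label{eq:flat}
\p_tv=F^\pm(D^2v)\ \text{ in }\C_1\cap\{\pm x_n>0\},\qquad v^+_{x_n}=v^-_{x_n}\ \text{ on }\C_1\cap\{x_n=0\}.
\end{equation}
The next statement is the only result on transmission problems that we import. In it, the transmission condition need only be tested with piecewise $C^2$ functions.

\begin{Proposition}[{\cite[Proposition~4.20]{JS}}]\label{prop:JS}
There are $\bar\alpha\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, such that every bounded viscosity solution to \eqref{eq:flat} satisfies $\|v\|_{C^{1,\bar\alpha}(\overline{\C_{1/2}})}\le C\|v\|_{L^\infty(\C_1)}$.
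\end{Proposition}

\subsection{Reduction to stationary solutions}
That time regularity reduces parabolic estimates to elliptic ones is known for a single equation \cite{A,G}. We need the following form of this principle.

\begin{Lemma}\label{lem:ancient}
Let $v\in S(0)$ in $\R^n\times(-\infty,0]$, with $|v|\le CR^{1+\gamma}$ in $\C_R$ for all $R\ge1$ and some $\gamma<1$. Suppose that $\p_tv=F^+(D^2v)$ for $x\in H$ and $\p_tv=F^-(D^2v)$ for $x\notin\overline H$, where $H$ is an open half-space, $\emptyset$, or $\R^n$. Then $v$ is independent of $t$ and belongs to $C^1(\R^n)$.
\end{Lemma}

\begin{proof}
We treat $H=\{x_n>0\}$; the case without interface is simpler. First, $v$ satisfies the transmission condition, as observed in \cite[Lemma~A.1]{CMST}. Indeed, suppose that a piecewise $C^2$ function $\varphi$ touches $v$ from above on $\{x_n=0\}$, with $\varphi^+_{x_n}<q<\varphi^-_{x_n}$ at the contact point. Then $\varphi(x',0,t)+qx_n-Ax_n^2$ also touches $v$ from above, for every $A$. This contradicts $v\in\underline S(0)$. Touching from below is symmetric. By Proposition~\ref{prop:JS}, $\nabla v$ is continuous.

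The difference $w_h=v(x,t)-v(x,t-h)$ lies in $S(0)$ off the interface. Smooth functions cannot touch $\pm w_h+\vep|x_n|$ from above on the interface. Letting $\vep\to0$, we get $w_h\in S(0)$ everywhere. Consider the statement
\[
|w_h|\le Ch^{\beta/2}R^{1+\gamma-\beta}\ \text{ in }\C_R,\quad\text{for all }R\ge1,\ 0<h\le R^2.
\]
It holds for $\beta=0$. The interior H\"older estimate for $w_h$, together with \cite[Lemma~5.6]{CC} in the variable $t$, raises $\beta$ by a fixed amount. After finitely many steps we reach $\beta=2$. Letting $R\to\infty$ gives $w_h=0$.
\end{proof}

\subsection{Convex--concave pairs}
Collins \cite{Col} used the fact that, for a smooth solution of $F_\cup(D^2u)+F_\cap(D^2u)=0$, the quantity $F_\cup(D^2u)$ is a subsolution of the linearized equation. We look for a similar property of $F^+(D^2v)-F^-(D^2v)$. It holds across the interface once both operators are normalized to have coefficient one in the normal direction. Since $v$ is not known to be smooth, we replace the operators by their semigroups. In this subsection $y=x_n$, and constants depend only on $n,\lambda,\Lambda$.

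Let $E=e_n\otimes e_n$, and define $G^\pm(M)$ as the unique $s\in\R$ with $F^\pm(M-sE)=0$. Then $G^\pm$ has the sign of $F^\pm$, and $\lambda|G^\pm|\le|F^\pm|\le\Lambda|G^\pm|$. The epigraph of $G^+$ is $\{F^+(M-sE)\le0\}$, so $G^+$ is convex. Likewise $G^-$ is concave. Moreover,
\[
G^\pm(M+N)-G^\pm(M)\le\overline G(N):=\sup_{\lambda I\le A\le\Lambda I}\frac{\tr(AN)}{A_{nn}},
\]
and each of $G=G^\pm,\overline G$ satisfies $G(M+sE)=G(M)+s$.

Let $T^\pm_t$ and $\oT_t$ be the solution operators of $\p_tU=G^\pm(D^2U)$ and $\p_tU=\overline G(D^2U)$ on $\R^n$, acting on continuous functions of polynomial growth. Let $P_t=e^{t\p_{yy}}$. The operators $T^\pm_t$ and $\oT_t$ are monotone, and commute with translations and with the addition of affine functions. By comparison, for $T=T^\pm$ or $\oT$,
\begin{equation}\label{eq:semi}
T_t(\phi+\tilde\phi)\le T_t\phi+\oT_t\tilde\phi,\qquad T_t(\phi+\zeta)=T_t\phi+P_t\zeta\ \text{ if }\zeta=\zeta(y).
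\end{equation}
The operator $\oT_t$ is positively homogeneous, and scaling gives
\begin{equation}\label{eq:moment}
\oT_t\big(|\cdot-x_0|^p\big)(x_0)=C_p\,t^{p/2}.
\end{equation}

\begin{Lemma}[Commutation]\label{lem:comm}
If $\phi$ is bounded and uniformly continuous, then $T^+_tT^-_s\phi\le T^-_sT^+_t\phi$.
\end{Lemma}

\begin{proof}
Let $M\mapsto\tr(AM)-b$ be a supporting affine function of $G^+$, and let $P^A_h$ be the Gaussian semigroup of $\tr(AD^2)$. By comparison, $T^+_h\phi\ge P^A_h\phi-bh$. By the Evans--Krylov theorem, $T^-_s\phi$ is a classical solution for $s>0$. Jensen's inequality then shows that $P^A_hT^-_s\phi$ is a subsolution of $\p_sU=G^-(D^2U)$. Hence $T^-_sP^A_h\phi\ge P^A_hT^-_s\phi$. Applying both facts with $T^+_t\phi$ in place of $\phi$, we see that $U(\cdot,t)=T^-_sT^+_t\phi$ satisfies
\[
U(\cdot,t+h)\ge P^A_hU(\cdot,t)-bh.
\]
So $\p_tU\ge\tr(AD^2U)-b$ in the viscosity sense, for every supporting function. That is, $\p_tU\ge G^+(D^2U)$. Comparison gives $U(\cdot,t)\ge T^+_tU(\cdot,0)$.
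\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By scaling and covering, we may assume that $v$ is a solution in $B_6$ with $|v|\le1$, and prove the inequalities in $B_1$. Using Proposition~\ref{prop:JS}, we cut off $v$ outside $B_5$ so that it has compact support and $\|v\|_{C^{1,\bar\alpha}(\R^n)}\le C$.

Fix a small $\vep>0$, and write $T^\pm,\oT,P$ for the semigroups at time $\vep^2$. Let
\[
\chi(y)=\min\big\{1,\big(\tfrac12+\tfrac y{2\vep}\big)_+\big\},\qquad W\phi=\chi\,T^+\phi+(1-\chi)\,T^-\phi.
\]
Let $0\le\eta\le1$ be continuous, equal to $1$ on $B_3$ and supported in $B_4$. The map $\phi\mapsto\eta W\phi+(1-\eta)v$ is continuous, preserves $\{|\phi|\le1\}$, and has equicontinuous image on this set. By Schauder's theorem there is a continuous $v_\vep$ with
\[
v_\vep=\eta\,Wv_\vep+(1-\eta)v,\qquad|v_\vep|\le1.
\]
Our goal is an upper bound for
\[
\Phi=T^+v_\vep-T^-v_\vep.
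\]
We will use the weight $q(y)=(1+y^2/\vep^2)^{-3/2}$. The function $\zeta_0=\sqrt{y^2+\vep^2}$ has $\zeta_0''=q/\vep$, and $q$ changes by a bounded factor on intervals of length $\vep$. Thus
\begin{equation}\label{eq:gain}
P\zeta_0-\zeta_0\ge c\,\vep q.
\end{equation}

\emph{Step 1: $v_\vep\to v$ uniformly.} This is a monotone scheme argument in the spirit of \cite{BS}. By \eqref{eq:semi} and \eqref{eq:moment}, $|T^\pm_tv-v|\le C\vep^{1+\bar\alpha}$ on $\R^n$ for $t\le\vep^2$. Let $x_0\in B_4$ with $y_0\ge\vep$, and let $s=\min\{y_0,1\}$. In $B_s(x_0)\times(0,\vep^2]$, the functions $\pm(T^+_tv-v)$ are subsolutions for $\p_t-\overline G$ with zero initial values. We compare them with $C\vep^{1+\bar\alpha}s^{-4}\,\oT_t(|\cdot-x_0|^4)$. This is allowed because $\oT_t\phi\ge\phi$ for convex $\phi$, and it gives $|T^+v-v|(x_0)\le C\vep^{1+\bar\alpha}(\vep/s)^4$. The case $y_0\le-\vep$ is symmetric. Altogether,
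\[
|Wv-v|\le C\vep^{1+\bar\alpha}q\quad\text{in }B_4.
\]
Let $\zeta=A\vep^{\bar\alpha}(6-\zeta_0)_+$. For $|y|\le4$, taking the positive part changes $P\zeta$ only by an exponentially small amount. So, by \eqref{eq:semi} and \eqref{eq:gain}, $W(v+\zeta)<v+\zeta$ in $B_4$ if $A$ is large and $\vep$ is small.

Suppose that $v_\vep-v-\zeta$ has a positive maximum $m$, attained at $x_0$. Then $v_\vep(x_0)>v(x_0)$, which forces $x_0\in B_4$ and $v_\vep(x_0)\le Wv_\vep(x_0)$. But $Wv_\vep\le W(v+\zeta)+m<v_\vep$ at $x_0$, a contradiction. The lower bound is obtained in the same way, and so $|v_\vep-v|\le C\vep^{\bar\alpha}$.

\emph{Step 2: the bound away from the interface.} We claim that
\begin{equation}\label{eq:away}
|\Phi|\le C\vep^2/y^2\quad\text{in }B_2.
\end{equation}
Since $|\Phi|\le2$, by symmetry we need only consider $x_0\in B_2$ with $y_0\ge4\vep$. In $D=B_3\cap\{y>\vep\}$ we have $v_\vep=T^+v_\vep$. Hence the $\vep^2$-periodic extension in time of $T^+_tv_\vep$, $0\le t\le\vep^2$, is a continuous viscosity solution of $\p_tU=G^+(D^2U)$ in $D\times\R$. The Evans--Krylov estimate in $B_{y_0/2}(x_0)$ and the bound $|v_\vep|\le1$ give an affine $\ell$ with $|v_\vep-\ell|\le C|x-x_0|^2/y_0^2$ on $\R^n$. Now \eqref{eq:away} follows from \eqref{eq:semi} and \eqref{eq:moment}.

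\emph{Step 3: $\Phi$ is a subsolution.} Let $R=v_\vep-Wv_\vep$, so that $|R|\le2$ and $R=0$ in $B_3$. Then
\[
v_\vep=T^-v_\vep+\chi\Phi+R=T^+v_\vep-(1-\chi)\Phi+R.
\]
Apply $T^+$ to the first expression and $T^-$ to the second. By \eqref{eq:semi},
\[
T^+v_\vep\le T^+T^-v_\vep+\oT(\chi\Phi+R),\qquad T^-v_\vep\ge T^-T^+v_\vep-\oT\big((1-\chi)\Phi-R\big).
\]
Subtracting and using Lemma~\ref{lem:comm}, we arrive at
\begin{equation}\label{eq:sub}
\Phi\le\oT(\chi\Phi+R)+\oT\big((1-\chi)\Phi-R\big)\quad\text{on }\R^n.
\end{equation}
The operator $\mathcal L\phi=\oT(\chi\phi)+\oT((1-\chi)\phi)$ is monotone and subadditive. Because of the normalization, $\mathcal L\zeta=P\zeta$ whenever $\zeta=\zeta(y)$.

For later use, let $\ell(x)=p\cdot(x-x_1)$. We claim that
\begin{equation}\label{eq:drift}
\mathcal L\ell(x_1)\le C|p|\,\vep q(y_1).
\end{equation}
Say $y_1\ge0$. Since $\chi\ell=\ell-(1-\chi)\ell$ and $\ell(x_1)=0$, we have $\mathcal L\ell(x_1)\le2\oT((1-\chi)|\ell|)(x_1)\le C|p|\vep$. If $y_1\ge2\vep$, then also $1-\chi\le8|x-x_1|^3/y_1^3$, and \eqref{eq:moment} gives the bound $C|p|\vep^4/y_1^3$. This proves \eqref{eq:drift}.

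\emph{Step 4: $\Phi\le C\vep^2$ in $B_1$.} We show that a subsolution obeying \eqref{eq:away} cannot be large on a thin strip, a principle that goes back to \cite{Domar}. Let $x_0$ maximize $(2-|x|)^2\Phi$ over $\overline{B_2}$. Put $r=(2-|x_0|)/2$ and $M=\Phi(x_0)$. It suffices to rule out $Mr^2>\tau^{-4}\vep^2$ for a small constant $\tau$.

Assume this inequality. Then $\Phi\le4M$ in $B_r(x_0)$. Replace $\Phi,R,\vep,x_0$ by $\Phi(r\,\cdot)/M$, $R(r\,\cdot)/M$, $\vep/r$, $x_0/r$, and redefine $\chi,\oT,P,q,\zeta_0$ with the new $\vep$. Then \eqref{eq:sub} is unchanged. Using $M\le2$ and \eqref{eq:away}, we have for small $\tau$:
\begin{gather*}
\Phi(x_0)=1,\qquad\vep\le2\tau^2,\qquad|\Phi|+|R|\le\vep^{-2}\ \text{ on }\R^n,\\
R=0\ \text{ and }\ \Phi\le4\ \text{ in }B_1(x_0),\qquad\Phi\le C\tau^2\le\tfrac14\ \text{ in }B_1(x_0)\cap\{|y|\ge\tau\}.
\end{gather*}
In particular, $|y_0|<\tau$. Consider
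\[
\Psi=\tfrac12+16|x-x_0|^2-A(\zeta_0+y^2),\qquad Q=\overline{B_1}(x_0)\cap\{|y|\le2\tau\},
\]
where $A$ is a large constant, fixed below independently of $\tau$. For small $\tau$ we have $A(\zeta_0+y^2)\le1/8$ in $Q$. So $\Phi-\Psi$ is at least $1/2$ at $x_0$, and it is negative at those points of $Q$ where $|x-x_0|\ge1/2$ or $|y|\ge\tau$. Its maximum $m>0$ over $Q$ is therefore attained at a point $x_1$ with $B_\tau(x_1)\subset Q$. Consequently, on all of $\R^n$,
\[
\Phi\le\Psi+m+Z,\qquad|R|\le Z,\qquad\text{where }Z=CA\,\vep^{-2}\tau^{-10}|x-x_1|^{10}.
\]
By \eqref{eq:moment} and $\vep\le2\tau^2$, we have $\oT Z(x_1)\le CA\vep^3$. Thus \eqref{eq:sub} gives $\Psi(x_1)\le\mathcal L\Psi(x_1)+CA\vep^3$. On the other hand, expand $16|x-x_0|^2$ around $x_1$ and use \eqref{eq:moment}, \eqref{eq:gain} and \eqref{eq:drift}:
\[
\mathcal L\Psi(x_1)-\Psi(x_1)\le(C-cA)\big(\vep^2+\vep q(y_1)\big)\le-\vep^2,
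\]
once $A$ is large. For small $\tau$, and hence small $\vep$, the two inequalities contradict each other.

\emph{Step 5: conclusion.} We return to the original variables. In $B_1$,
\[
T^+v_\vep-v_\vep=(1-\chi)\Phi\le C\vep^2,\qquad v_\vep-T^-v_\vep=\chi\Phi\le C\vep^2.
\]
Let a quadratic polynomial $\pi$ touch $v$ from below at $x_0\in B_1$, and let $\delta>0$. For large $A$, the polynomial $\varphi=\pi-\delta|x-x_0|^2-A|x-x_0|^4$ lies strictly below $v$ on $\R^n\setminus\{x_0\}$. By Step 1, $v_\vep-\varphi$ has a global minimum at some $x_\vep\to x_0$. Since $T^+_t\tilde\pi=\tilde\pi+tG^+(D^2\tilde\pi)$ for every quadratic $\tilde\pi$, Taylor's formula and \eqref{eq:moment} give
\[
C\vep^2\ge(T^+v_\vep-v_\vep)(x_\vep)\ge(T^+\varphi-\varphi)(x_\vep)=\vep^2G^+(D^2\varphi(x_\vep))+O(\vep^3).
\]
Letting $\vep\to0$ and then $\delta\to0$, we get $G^+(D^2\pi)\le C$. Hence $F^+(D^2v)\le C$, and likewise $F^-(D^2v)\ge-C$.

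If $F^+\ge cF^-$, testing with $\pm I$ shows that $c\in[\lambda/\Lambda,\Lambda/\lambda]$. By the Hahn--Banach theorem there is a matrix $\lambda I\le A\le\Lambda I$ with $cF^-(M)\le\tr(AM)\le F^+(M)$ for all $M$. In the setting of the theorem, we obtain
\begin{equation}\label{eq:lin}
|\tr(AD^2v)|\le C\|v\|_{L^\infty(B_1)}\quad\text{in }B_{1/2}.
\end{equation}
This holds in the viscosity sense, and so in the sense of distributions. The Calder\'on--Zygmund estimate and a covering give $v\in W^{2,p}_{\rm loc}$. The two inequalities then hold almost everywhere. For the Pucci operators with $\lambda<\Lambda$, their difference bounds $(\Lambda-\lambda)|D^2v|$. If $\lambda=\Lambda$, then $v$ is harmonic.
\end{proof}

\subsection{Liouville theorems}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The set in $(i)$ is a class, because $c$ ranges in a compact interval. Let $v$ be an entire flat solution with $|v|\le C(1+|x|)^{1+\gamma}$ and $\gamma<1$. If there is no interface, then $v$ is affine by the interior $C^{2,\alpha}$ estimate. This is due to Evans and Krylov in case $(i)$, and to Nirenberg in the plane (see \cite[Chapter~4]{FR}). Otherwise, after a rigid motion and a relabeling, we may assume that $H=\{x_n>0\}$ and that in case $(i)$ the operator $F^+$ is the convex one.

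$(i)$ Rescaling \eqref{eq:lin} gives $|\tr(AD^2v)|\le CR^{\gamma-1}$ in $B_R$. So $\tr(AD^2v)=0$ in $\R^n$, and $v$ is affine by the classical Liouville theorem.

$(ii)$ The case $n=1$ is immediate. For $n=2$, the function $v$ is $C^2$ off the axis $\{x_2=0\}$. There, $w=v(\cdot+he_1)-v$ solves a uniformly elliptic equation $a^{ij}w_{ij}=0$ with measurable coefficients. Also $w\in C^1(\R^2)$, and $|w|\le C_h(1+|x|)^\gamma$ by Proposition~\ref{prop:JS}.

In the plane, this linear equation has a solution $\tilde w\in W^{2,2}_{\rm loc}(B_R)\cap C^1(B_R)\cap C(\overline{B_R})$ equal to $w$ on $\p B_R$. It satisfies $|\nabla\tilde w|\le CR^{-1}\sup_{B_R}|w|$ in $B_{R/2}$; see \cite{T} and \cite[Chapter~12]{GT}. The functions $\pm(w-\tilde w)+\vep|x_2|$ have no interior maximum on the axis. By Aleksandrov's maximum principle in each half-disc, their maxima are attained on $\p B_R$. Thus $w=\tilde w$. Letting $R\to\infty$, we see that $w$ is constant for every $h$. Therefore $v=ax_1+\phi(x_2)$, where $\phi\in C^1$ and $\phi''=0$ away from $0$. So $v$ is affine.
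\end{proof}

\section{Gradient continuity: proof of the main theorem}\label{sec:main}

Dividing $u$ by $K$, we assume that $K=1$; the new operators remain in $\F$. Let $r_0=\min\{r_1,1\}/(16C_0)$. To each $X_0\in\C_{3/4}$ we attach a function $w$ on $\C_{r_0}(X_0)$. If $d(X_0)>C_0r_0$, this cylinder misses $\Gamma$, and we put $w=u$. Otherwise it lies in $\mathcal N$. We then let $\bar X_0\in\Gamma$ be the vertical projection of $X_0$, and put
\[
w=u-a|\rho|,\qquad a=\frac{g(\bar X_0)}{2|\nabla\rho(\bar X_0)|}.
\]
The normal derivative of $a|\rho|$ jumps by $2a|\nabla\rho|$ across $\Gamma$. So, by Lemma~\ref{lem:rho}, in the viscosity sense,
\begin{equation}\label{eq:w}
\begin{cases}
|\p_tw-F^\pm(D^2w)|\le|f|+C\omega(d)/d&\text{off }\Gamma,\\
|[w_\nu]|\le C\big(\sigma(r)+\hat\omega(r)\big)&\text{on }\Gamma\cap\C_r(X_0),\ r\le r_0.
\end{cases}
\end{equation}
The next estimate needs only the Dini condition on $\omega$.

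\begin{Proposition}\label{prop:decay}
Let $\omega$ be Dini, let $\sigma$ be any modulus, and keep the other assumptions of Theorem~\ref{thm:main}. Then
\[
E(r):=\frac1r\inf_\ell\|w-\ell\|_{L^\infty(\C_r(X_0))}\le C\theta(r)\quad\text{for }0<r\le r_0.
\]
\end{Proposition}

\begin{proof}
From \eqref{eq:theta} we have $\theta\ge\sigma+\hat\omega$, and $\theta(Rr)\le R^\gamma\theta(r)$ for $1\le R\le1/r$. Suppose that the estimate fails. Then there are problems as in the statement, with the same $\F,\gamma,L,\omega,\sigma$, together with points $X_j=(x_j,t_j)$ and radii $s_j$ such that $E_j(s_j)\ge j\theta(s_j)$. Choose $\varrho_j\in[s_j,r_0]$ at which $E_j/\theta$ is at least half of its supremum over $[s_j,r_0]$. Then $\vep_j:=\theta(\varrho_j)/E_j(\varrho_j)\to0$. Also $\varrho_j\to0$, because $E_j(r)\le C/r$.

Let $\ell_j$ be optimal at scale $\varrho_j$, and set
\[
v_j(x,t)=\frac{(w_j-\ell_j)(x_j+\varrho_jx,\,t_j+\varrho_j^2t)}{\varrho_jE_j(\varrho_j)}.
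\]
Then
\[
\|v_j\|_{L^\infty(\C_1)}=\inf_\ell\|v_j-\ell\|_{L^\infty(\C_1)}=1,\qquad\inf_\ell\|v_j-\ell\|_{L^\infty(\C_R)}\le2R^{1+\gamma}\ \text{ for }1\le R\le r_0/\varrho_j.
\]
Comparing the optimal affine functions at consecutive dyadic radii gives $|v_j|\le CR^{1+\gamma}$ in $\C_R$.

Fix $R$. For subcylinders of $\C_{R\varrho_j}(X_j)$, the quantity $m+k\hat\omega+N_f$ in Lemma~\ref{lem:osc} is at most $C\theta(R\varrho_j)\le CR^\gamma\vep_jE_j(\varrho_j)$, by \eqref{eq:data} and \eqref{eq:w}. Iterating that lemma, or its classical version when $w_j=u_j$, shows that the $v_j$ are locally equi-H\"older. Along a subsequence, $v_j\to v$ locally uniformly in $\R^n\times(-\infty,0]$, and the rescaled operators converge to a pair $(F^+_\infty,F^-_\infty)\in\F$.

In $\C_R$, the rescaled interface is within $CR\omega(R\varrho_j)$ of a time-independent hyperplane of bounded slope, or else it is absent. So, along a further subsequence, the rescaled upper phases converge to $H\times(-\infty,0]$. Here $H$ is a half-space if $d(X_j)/\varrho_j$ stays bounded, and $H$ is $\emptyset$ or $\R^n$ if $d(X_j)/\varrho_j\to\infty$.

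The rescaled $f_j$ tend to zero in $L^{n+1}(\C_R)$. Away from $\p H$, the rescaled term $C\omega(d)/d$ is locally $O(\vep_j)$. By stability, $v$ solves the two homogeneous equations for $F^\pm_\infty$ off $\p H$. If $H$ is a half-space, we also apply Lemma~\ref{lem:barrier} in $\C_{R\varrho_j}(X_j)$. After rescaling, the barrier is at most $C_R\vep_j$ in $\C_R$. So $v\in S(0)$ across $\p H$.

By Lemma~\ref{lem:ancient}, $v$ is an entire flat solution. It has growth $1+\gamma$ with $\gamma<\alpha_*$, so it is affine. This contradicts $\inf_\ell\|v-\ell\|_{L^\infty(\C_1)}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\[
\theta(2^{-k})\le2^{-\gamma k}+C\sum_{j\le k}2^{-\gamma(k-j)}(\sigma+\hat\omega)(2^{-j}).
\]
This is summable in $k$, since $\sigma$ and $\hat\omega$ are Dini. So $\Theta$ is finite. As $\theta(r)/r^\gamma$ is nonincreasing, we also have $\sum_{k\ge0}\theta(2^{-k}r)\le C\Theta(r)$, and $\Theta$ is doubling.

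By Proposition~\ref{prop:decay}, the slopes of the optimal affine functions at radii $r$ and $r/2$ differ by at most $C\theta(r)$. They therefore converge to a vector $p$ with $|p|\le C$, and
\[
|w(X)-w(X_0)-p\cdot(x-x_0)|\le Cr\Theta(r)\quad\text{in }\C_r(X_0),\ r\le r_0.
\]
Let $X_0\in\overline{\Omega^\pm}$. In $\overline{\Omega^\pm}$ we have $u=w\pm a\rho$, the last term being absent when $w=u$. Put $p^\pm(X_0)=p\pm a\nabla\rho(X_0)$. By Lemma~\ref{lem:rho}$(c)$,
\begin{equation}\label{eq:exp}
|u(X)-u(X_0)-p^\pm(X_0)\cdot(x-x_0)|\le Cr\Theta(r)\quad\text{in }\C_r(X_0)\cap\overline{\Omega^\pm}.
\end{equation}
Thus $p^\pm=\nabla u^\pm$. If $X_0\in\Gamma$, then $p^+-p^-=2a\nabla\rho(X_0)=g(X_0)\nu$.

Now take $X$ and $Y$ as in the statement, with $r=d_p(X,Y)$ small; otherwise the claim follows from the bounds on $u$ and $p^\pm$. At the earlier of the two times, $\Omega^\pm\cap\C_{Cr}(X)\cap\C_{Cr}(Y)$ contains a spatial ball of radius $r$. Comparing the two expansions \eqref{eq:exp} on this ball gives $|p^\pm(X)-p^\pm(Y)|\le C\Theta(r)$. Together with \eqref{eq:exp} at the later point, this proves the estimate in $\C_{1/2}$. Rescaling gives continuity of $\nabla u^\pm$ near every other point of $\C_1$.
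\end{proof}

\section{Necessity of the log-Dini condition}\label{sec:counter}

It suffices to find stationary examples with $n=2$ and $g=2$, since we can add dummy variables and divide by two. We write $z=(x,y)$. The operator is
\[
F(M)=\Mp_{1-\kappa,1+\kappa}(M)=\tr M+\kappa|M|,\qquad0<\kappa\le\tfrac12,
\]
where $|M|$ is the sum of the absolute values of the eigenvalues. The Evans--Krylov estimate and the local maximum principle show that a solution of $F(D^2u)=0$ in a disc $B_s$ satisfies, uniformly in $\kappa$,
\begin{equation}\label{eq:EK}
\sup_{B_{s/2}}|D^2u|\le Cs^{-4}\inf_\ell\int_{B_s}|u-\ell|\le Cs^{-2}\int_{B_s}|D^2u|.
\end{equation}

Fix a modulus $\omega_1$ equal to $(\log(1/r))^{-3/2}$ for small $r$. We call $\psi:\R\to\R$ \emph{admissible} if it vanishes on $(-\infty,0]$, is $\vep_0\omega_1$-flat, and satisfies $|\psi'(x)|\le\vep_0/\log(e+1/x)$ for $x>0$. Here $\vep_0\le1/100$ is so small that Section~\ref{sec:holder} applies with $r_1=2$. Flatness at the origin gives $|\psi(x)|\le Cx\omega_1(x)$ for $x>0$, and so
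\begin{equation}\label{eq:int}
\int_0^1\Big(\frac{|\psi|}{x^2}+\frac{\psi'^2}x\Big)dx\le C.
\end{equation}
Let $\Delta_h^2\psi(x)=\psi(x+h)-2\psi(x)+\psi(x-h)$, and define
\[
I_\psi(r)=\int_r^{1/8}\int_0^{x/100}\frac{|\Delta_h^2\psi(x)|}{x\,h^2}\,dh\,dx.
\]

\subsection{A lower bound for the oscillation}

\begin{Lemma}\label{lem:lower}
Let $\kappa$ be small, and let $\psi$ be smooth and admissible. Then there is a viscosity solution $u$ in $B_1$, with $f=0$, $g=2$ and $|u|\le C$, such that
\begin{equation}\label{eq:lower}
\kappa\,I_\psi(r)\le C\Big(1+\frac1r\osc_{B_{4r}}u\Big)\quad\text{for }r=2^{-k_0},\ k_0\ge5.
\end{equation}
The constant $C$ is absolute.
\end{Lemma}

\begin{proof}
Let $V=2(y-\psi(x))_+/\sqrt{1+\psi'(x)^2}$. Its gradient jumps by $2\nu$ across $\Gamma$, and its pointwise Hessian is bounded. For small $\kappa$, the Calder\'on--Zygmund estimate and the contraction principle give $v\in W^{2,4}\cap W^{1,4}_0(B_1)$ with
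\[
\Delta v=-\Delta V-\kappa|D^2V+D^2v|\quad\text{a.e.}
\]
Then $u=V+v$ is piecewise $C^1$, has jump $2$, and solves $F(D^2u)=0$ off $\Gamma$. Lemma~\ref{lem:barrier} and the maximum principle give $|u|\le C$.

Let $w=u-|y|$, and let $\mu=\kappa|D^2u|\,dz$, with the pointwise Hessian. In the sense of distributions,
\begin{equation}\label{eq:dist}
\Delta w=\tau-\mu,\qquad\langle\tau,\phi\rangle=2\int_0^\infty\Big(\phi(x,\psi(x))\sqrt{1+\psi'^2}-\phi(x,0)\Big)dx.
\end{equation}
With $s_k=2^{-k}$ and $A_k=B_{s_k}\setminus B_{s_{k+1}}$, set
\[
m_k=\frac{\mu(B_{s_k})}{s_k},\quad a_k=\frac{\mu(A_k)}{s_k},\quad e_k=\inf_\ell\frac1{s_k^3}\int_{B_{s_k}}|w-\ell|,\quad\delta_k=\int_0^{s_k}\Big(\frac{|\psi|}{s_k^2}+\frac{\psi'^2}{s_k}\Big)dx.
\]
By \eqref{eq:int}, $\sum\delta_k\le C$. Write $M=\sum_{k=1}^{k_0}m_k$ and $O=1+r^{-1}\osc_{B_{4r}}u$. We show first that $M\le CO$, and then that $\kappa I_\psi(r)\le CM$.

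\emph{Step 1: the extreme scales.} Let $\eta$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Testing \eqref{eq:dist} with $\eta(|z|/s_k)$ gives $m_k\le C(1+s_k^{-1}\osc_{B_{2s_k}}u)$. So $m_1+m_{k_0-1}+m_{k_0}\le CO$. Summing the identity $m_k=a_k+m_{k+1}/2$, we obtain
\begin{equation}\label{eq:M}
M\le2\sum_{k=2}^{k_0-2}a_k+CO.
\end{equation}

\emph{Step 2: the mass outside a sector.} In $B_{s_k}$, write $w$ as a harmonic function plus the Green potential $w_k$ of $\tau-\mu$. The Green potential of a function bounded by $1$ is at most $Cs_k^2$, and has Lipschitz constant at most $Cs_k$. By duality, $s_k^{-3}\int|w_k|\le C(m_k+\delta_k)$. Interior estimates for the harmonic part then give
\[
e_{k+i}\le C2^{-i}e_k+C_i(m_k+\delta_k)\quad\text{for }i\ge1.
\]
Fixing $i$ with $C2^{-i}\le1/2$ and summing, we get $\sum_{k=1}^{k_0}e_k\le C(1+M)$.

Outside the sector $\{|y|\le x/100\}$ we have $F(D^2w)=0$. This includes the negative $x$-axis, near which $w=y+v$. Let $\Sigma=\{|y|\le x\}$. By \eqref{eq:EK}, $|D^2w|\le Ce_{k-1}/s_k$ in $A_k\setminus\Sigma$. Therefore
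\begin{equation}\label{eq:off}
\sum_{k=2}^{k_0}\frac{\mu(A_k\setminus\Sigma)}{s_k}\le C\kappa(1+M).
\end{equation}

\emph{Step 3: the mass inside the sector.} We test \eqref{eq:dist} with
\[
\phi=\frac x{|z|^2}\big(\eta(4|z|)-\eta(|z|/r)\big).
\]
Since $|\phi|\le1/|z|$ and $|\nabla\phi|\le C/|z|^2$, \eqref{eq:int} gives $|\langle\tau,\phi\rangle|\le C$. Since $x/|z|^2$ is harmonic, $\Delta\phi$ is supported in $A_1\cup A_{k_0-1}$, where it is $O(|z|^{-3})$. Hence
\[
\int\phi\,d\mu=\langle\tau,\phi\rangle-\int(w-w(0))\Delta\phi\le CO.
\]
Now $\phi\ge0$ in $\Sigma$, and $\phi\ge1/(2s_k)$ in $\Sigma\cap A_k$ for $2\le k\le k_0-2$. Together with \eqref{eq:off}, this gives $\sum_{k=2}^{k_0-2}a_k\le CO+C\kappa M$. For small $\kappa$, \eqref{eq:M} yields $M\le CO$.

\emph{Step 4: the roughness of $\Gamma$ forces mass.} Fix $k\ge3$, $x\in[s_{k+1},s_k]$ and $h\le s_k/100$. For $j=-1,0,1$, let $z_j=(x+jh,\psi(x+jh))$. Let $e=(0,1)$, and let $Q^\pm$ be the rectangle $z_0+[-h,h]\times(\pm[h/2,2h])$. It contains the points $z_j\pm he$. On the $h/4$-neighborhood $\tilde Q^\pm$ of $Q^\pm$ we have $h/5\le d\le3h$.

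Let $\ell^\pm$ be the tangent plane of $u$ at $z_0\pm he$. We use Taylor's formula in $Q^\pm$, with \eqref{eq:EK}, and then along the vertical segment from $z_j\pm he$ to $z_j$. For almost every $x$, this gives
\[
|u(z_j)-\ell^\pm(z_j)|\le C\mathcal E,\qquad\mathcal E:=\frac1h\int_{\tilde Q^+\cup\tilde Q^-}d\,|D^2u|+\sum_j\int_{-h}^h|s|\,|D^2u(z_j+se)|\,ds.
\]
Since $z_1-2z_0+z_{-1}=\Delta_h^2\psi(x)\,e$, taking the second difference of $\ell^+-\ell^-$ yields
\[
|\Delta_h^2\psi(x)|\,|u_y(z_0+he)-u_y(z_0-he)|\le C\mathcal E.
\]
The derivative $u_y$ jumps by at least $1$ at $z_0$. So the second factor is at least $1-\int_{-h}^h|D^2u(z_0+se)|\,ds$. Using $|\Delta^2_h\psi|\le Ch\omega_1(h)$ and integrating in $x$, we find
\[
\int_{s_{k+1}}^{s_k}|\Delta_h^2\psi|\,dx\le Ch\omega_1(h)\int_{B_{2s_k}}|D^2u|+C\int_{B_{2s_k}\cap\{d\le3h\}}d\,|D^2u|.
\]
Divide by $h^2$ and integrate in $h$. Since $\omega_1$ is Dini and $\int_{d/3}^\infty d\,h^{-2}dh=3$, the right-hand side becomes at most $C\kappa^{-1}s_km_{k-1}$. Dividing by $s_k$ and summing over $k$ gives $\kappa I_\psi(r)\le CM$.
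\end{proof}

\subsection{Construction of the interface}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $N$ range over the powers $4^m$, $m\ge2$. Let $\xi$ be smooth, with $\xi=0$ on $(-\infty,1/2]$ and $\xi=1$ on $[1,\infty)$. For small $\vep>0$ we set
\[
\psi(x)=\vep\sum_N\xi(4^Nx)\,p_N(x),
\]
where $p_N$ is the trigonometric polynomial with mean zero determined as follows.

In case $(a)$, we first replace $\omega$ by its minimum with a modulus equal to $(\log(1/r))^{-2}$ for small $r$. We then take
\[
p_N'=b_N\sum_{N\le j<2N}\cos(2\pi4^jx),\qquad b_N=\omega(4^{-4N}).
\]
By Cauchy condensation, the failure of the log-Dini condition means that $\sum_NN^2b_N=\infty$. The replacement does not affect this, since it only truncates the terms $N^2b_N$ at a positive constant.

In case $(b)$, we use a classical Riesz product \cite[Chapter~V]{Z}:
\[
p_N'=N^{-3/2}\,\mathrm{Im}\prod_{N\le j<2N}\big(1+iN^{-1/2}\cos(2\pi4^jx)\big),\qquad b_N=N^{-2}.
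\]
The product has absolute value at most $\sqrt e$, and the frequencies in its expansion are distinct.

In both cases $\sum N^2b_N=\infty$. The frequencies of $p_N$ are nonzero multiples of $4^N$, smaller than $4^{2N}$ in size. For $N\le j<2N$, the coefficient of $\cos(2\pi4^jx)$ in $p_N'$ is $b_N$.

\emph{Admissibility.} The derivative of the $N$-th term of $\psi$ is at most $C\vep\|p_N'\|_{L^\infty}\le C\vep/N$, and it vanishes for $x\le4^{-N}/2$. So the series converges in $C^1$, and $|\psi'(x)|\le C\vep/\log(e+1/x)$.

In case $(b)$, Bernstein's inequality shows that $\psi'$ has modulus
\[
C\vep\sum_NN^{-3/2}\min\{1,16^Nr\}\le C\vep\,\omega_1(r).
\]
In case $(a)$, the term of frequency $4^j$ is bounded by $C\vep\,\omega(4^{-2j})4^{-j}$, and its second derivative by $C\vep\,\omega(4^{-2j})4^j$. On an interval of radius $r=4^{-k}$, the distance from $\psi$ to affine functions is therefore at most
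\[
C\vep r\sum_j\omega(4^{-2j})\,4^{-|j-k|}\le C\vep\,r\omega(r).
\]
Here we used $\omega(4^{-2j})\le\max\{1,4^{k-2j}\}\,\omega(r)$. For $r\ge1$ it is enough that $|\psi|\le C\vep$. Thus, for small $\vep$, the function $\psi$ and all its partial sums are admissible, and $\psi$ has the regularity claimed in the theorem.

\emph{Divergence of $I_\psi$.} Fix a large $N$ and an integer $k$ with $3N/4\le k\le N-6$, and let $J=[4^{-k-1},4^{-k}]$. Take $N\le j<2N$ and $h\in[4^{-j}/4,4^{-j}/2]$. On the $h$-neighborhood of $J$, the cutoffs of all blocks $N'\ge N$ equal $1$. The length of $J$ is a multiple of their common period $4^{-N}$. The remaining blocks have $N'\le N/4$, so their sum has second derivative at most $C\vep4^{N/2}$. The operator $\Delta^2_h$ multiplies the frequency $4^j$ by a factor of size at least $2$. Computing this Fourier coefficient on $J$, we get
\[
\fint_J|\Delta_h^2\psi|\,dx\ge c\vep b_N4^{-j}-C\vep4^{N/2}h^2.
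\]
Integrate against $h^{-2}dh$ and sum over $j$ and $k$. The block $N$ then contributes at least $c\vep N^2b_N-C\vep N4^{-N/2}$ to $I_\psi(0)$. The ranges of $k$ for different $N$ are disjoint, and so $I_\psi(0)=\infty$.

\emph{Passage to the limit.} Apply Lemma~\ref{lem:lower} to the partial sums of $\psi$. By Lemma~\ref{lem:osc}, a subsequence of the solutions converges locally uniformly in $B_1$ to a bounded function $u$. It satisfies $F(D^2u)=0$ off $\Gamma$.

Proposition~\ref{prop:decay} applies uniformly to the sequence on compact subsets of $B_1$, with a function $\theta$ that tends to zero at $0$. Combine it with Lemma~\ref{lem:rho}$(c)$ and pass to the limit. At each $z_0\in\Gamma$ we obtain
\[
\inf_\ell\big\|u-|\nu(z_0)\cdot(z-z_0)|-\ell\big\|_{L^\infty(B_r(z_0))}=o(r).
\]
Hence $u(z_0+r\nu)+u(z_0-r\nu)-2u(z_0)=2r+o(r)$. For a test function $\varphi$, the same expression equals $(\varphi^+_\nu-\varphi^-_\nu)r+o(r)$. So $[u_\nu]=2$ in the viscosity sense.

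Finally, \eqref{eq:lower} passes to the limit. Since $I_\psi(r)\to\infty$ as $r\to0$, we conclude that $r^{-1}\osc_{B_r}u\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} B.~Andrews, \emph{Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.
\bibitem{BS} G.~Barles and P.~E.~Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.
\bibitem{CC} L.~A.~Caffarelli and X.~Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CPQT} L.~A.~Caffarelli, S.~Patrizi, V.~Quitalo and M.~Torres, \emph{Regularity of interfaces for a Pucci type segregation problem}, Ann. Inst. H. Poincar\'e C 36 (2019), 939--975.
\bibitem{CSS} L.~A.~Caffarelli, M.~Soria-Carro and P.~R.~Stinga, \emph{Regularity for $C^{1,\alpha}$ interface transmission problems}, Arch. Ration. Mech. Anal. 240 (2021), 265--294.
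\bibitem{CMST} E.~Casey, C.~Mihaila, M.~Soria-Carro and C.~Torres-Latorre, \emph{A fully nonlinear parabolic segregation problem}, arXiv:2610.38480.
\bibitem{Col} T.~C.~Collins, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations of twisted type}, arXiv:1501.06455.
\bibitem{CKS} M.~G.~Crandall, M.~Kocan and A.~\'Swi\k{e}ch, \emph{$L^p$-theory for fully nonlinear uniformly parabolic equations}, Comm. Partial Differential Equations 25 (2000), 1997--2053.
\bibitem{DFS} D.~De Silva, F.~Ferrari and S.~Salsa, \emph{Regularity of transmission problems for uniformly elliptic fully nonlinear equations}, Electron. J. Differ. Equ. Conf. 25 (2018), 55--63.
\bibitem{DS} D.~De Silva and O.~Savin, \emph{Global solutions to nonlinear two-phase free boundary problems}, arXiv:1706.07822.
\bibitem{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.
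\bibitem{Dong} H.~Dong, \emph{A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems}, arXiv:2004.09365.
\bibitem{DX} H.~Dong and L.~Xu, \emph{Gradient estimates for divergence form parabolic systems}, arXiv:2005.08157.
\bibitem{E} I.~U.~Erneta, \emph{Regularity theory for fully nonlinear oblique transmission problems}, arXiv:2606.14858.
\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Regularity Theory for Elliptic PDE}, EMS Press, 2022.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{G} A.~Goffi, \emph{Interpolated time-H\"older regularity of solutions of fully nonlinear parabolic equations}, arXiv:2406.12427.
\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, Lecture Notes in Math. 2086, Springer, 2013, 7--88.
\bibitem{JS} D.~Jesus and M.~Soria-Carro, \emph{Fully nonlinear parabolic fixed transmission problems}, arXiv:2507.19277.
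\bibitem{L} G.~M.~Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. 117 (1985), 329--352.
\bibitem{NV} N.~Nadirashvili and S.~Vl\u{a}du\c{t}, \emph{Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013), 769--784.
\bibitem{Simon} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{SS} M.~Soria-Carro and P.~R.~Stinga, \emph{Regularity of viscosity solutions to fully nonlinear elliptic transmission problems}, Adv. Math. 435 (2023); arXiv:2207.13772.
\bibitem{T} G.~Talenti, \emph{Equazioni lineari ellittiche in due variabili}, Matematiche (Catania) 21 (1966), 339--376.
\bibitem{Wang} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations, I and II}, Comm. Pure Appl. Math. 45 (1992), 27--76 and 141--178.
\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, Cambridge Univ. Press, 1959.
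\end{thebibliography}
\end{document}
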